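\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Zee}{\mathcal{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
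\numberwithin{equation}{section}

\title[Lagrange's theorem without properness]{Lagrange's theorem for improper continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K50, 11J70, 20H10}
\keywords{Continued fractions, Iwasawa continued fractions, Lagrange's theorem, quaternions, Heisenberg group}

\begin{document}

\begin{abstract}
Lukyanenko and Vandehey proved that, for a proper and discrete Iwasawa continued fraction (CF), finite and eventually-periodic expansions correspond to parabolic and loxodromic fixed points of the modular group. We remove the properness assumption. For every discrete Iwasawa CF, the modular group is a lattice, every parabolic or loxodromic fixed point has a finite or eventually-periodic expansion, and the two types are distinguished by the position of the cycle relative to the unit sphere. Discreteness cannot be removed: it follows from the conclusion of their theorem. For integral CFs on $\R^n$ and on Heisenberg groups, we also describe the periodic points by a condition on their Galois conjugates, answering a question of Vandehey.
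\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The regular continued fraction (CF) of a real number terminates when the number is rational. By theorems of Euler and Lagrange, it eventually repeats if and only if the number is a quadratic surd. Rationals and surds are the fixed points of, respectively, the parabolic and the loxodromic elements of $SL(2,\Z)$. Lukyanenko and Vandehey \cite{LVLagrange} showed that this description of finite and periodic expansions carries over to all \emph{proper and discrete} Iwasawa CFs, a class with members over the complex numbers, quaternions, octonions, and the Heisenberg group.

Properness means that the algorithm is uniformly expanding. It fails for the regular CF itself, for even CFs, for J.~Hurwitz's complex CFs, and for CFs with Lipschitz quaternion digits; see \cite{LVImproper} for further examples. In this paper we show that properness can be dropped and that discreteness cannot.

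Full definitions are in \S\ref{sec:geometry}. Briefly, an Iwasawa CF consists of a space $\X$, such as $\R^n$ or a Heisenberg group, a discrete group $\Zee$ of isometries of $\X$, an inversion $\iota$, and a fundamental domain $K$ for $\Zee$ lying in the closed unit ball $B$. The expansion of a point records its orbit under the map $Tx=[\iota x]^{-1}\iota x$, where the digit $[\iota x]\in\Zee$ is chosen to make $Tx\in K$. The expansion is \emph{finite} if the orbit reaches $0$, and \emph{eventually periodic} if it ends in a cycle. The CF is \emph{discrete} if the modular group $\Mod=\langle\Zee,\iota\rangle$ is discrete, and \emph{proper} if the closure of $K$ misses the unit sphere $\Sph$. Call a point \emph{parabolic} or \emph{loxodromic} if it is fixed by an element of $\Mod$ of that type. Then \cite[Theorem 1.1]{LVLagrange} says that proper and discrete CFs have the following property.
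\begin{itemize}
\item[(EL)] A point has a finite expansion if and only if it is parabolic, and an eventually-periodic expansion if and only if it is loxodromic.
\end{itemize}

Without properness, a cycle can lie on $\Sph$, and its \emph{period map}, the element of $\Mod$ that $T$ applies in one trip around the cycle, can even have finite order. In that case we call the cycle, and any expansion ending in it, \emph{degenerate}. Such expansions do not represent the point at all: for a discrete CF, they are exactly the infinite expansions whose convergents fail to tend to the point (Lemma \ref{lemma:convergence}).

Our main result holds with no assumption on how $K$ meets the sphere.

\begin{thm}\label{thm:main}
Let $(\X,\Zee,\iota,K)$ be a discrete Iwasawa CF. Then $\Mod$ is a lattice, and every parabolic or loxodromic point of $\X$ has a finite or eventually-periodic expansion. If the expansion of $x\in\X$ is not degenerate, then:
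\begin{enumerate}
\item $x$ is parabolic if and only if its expansion is finite or ends in a cycle contained in $\Sph$;
\item $x$ is loxodromic if and only if its expansion ends in a cycle not contained in $\Sph$.
\end{enumerate}
Only finitely many non-degenerate cycles are contained in $\Sph$.
\end{thm}

The proof gives more. If every digit may be chosen freely, subject only to the remainders staying in $B$, then a parabolic or loxodromic point has only finitely many remainders in all of its expansions together (Theorem \ref{thm:finite}). We can also say exactly when (EL) holds.

\begin{thm}\label{thm:converse}
An Iwasawa CF satisfies \textup{(EL)} if and only if it is discrete and every cycle contained in $\Sph$ consists of loxodromic points. In particular, if $K$ lies in the open unit ball, then \textup{(EL)} is equivalent to discreteness.
\end{thm}

The classical theorem identifies the periodic points by their algebraic nature, without reference to a group. The next result does this in every dimension; Theorem \ref{thm:arithmetic} extends it to Heisenberg groups.

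\begin{thm}\label{thm:euclidean}
Consider an Iwasawa CF on $\R^n$ where $\Zee$ is a lattice of translations with $\|a\|^2\in\Z$ for all $a\in\Zee$, and $\iota x=Ox/\|x\|^2$ for an orthogonal map $O$ preserving $\Zee$. Write $x\in\R^n$ and the quadratic form $q=\|\cdot\|^2$ in a basis of $\Zee$, and let $F$ be the field generated by the coordinates of $x$. Then the CF is discrete, and:
\begin{enumerate}
\item $x$ is parabolic if and only if $F=\Q$;
\item $x$ is loxodromic if and only if $F$ is a number field with exactly two real embeddings and $q(x-\sigma x)=0$ for every non-real embedding $\sigma\colon F\to\C$.
\end{enumerate}
\end{thm}

\begin{example}
For the J.~Hurwitz CF, take $\iota z=-1/z$, $\Zee=(1+\ii)\Z[\ii]$, and $K=\{s(1+\ii)+t(1-\ii):-\frac12\le s,t<\frac12\}$. Then $K\cap\Sph=\{-1\}$, and $-1$ is fixed by $T$ with parabolic period map $z\mapsto-1/z-2$. This is used in \cite{LVLagrange} to show that (EL) can fail. By Theorem \ref{thm:main}, the only failures are the points whose orbits reach $-1$.
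\end{example}

\begin{example}
For the Lipschitz quaternions, take $\iota x=1/x$, $\Zee=\Z^4$, and $K=[-\frac12,\frac12)^4$. The only point of $K\cap\Sph$ is $\omega=-(1+\ii+\jj+\kk)/2$, and $T\omega=\omega$. So a quaternion is rational if and only if its orbit reaches $0$ or $\omega$. The remaining eventually-periodic quaternions are exactly those in Theorem \ref{thm:euclidean}(2).
\end{example}

Neither the exclusion of degenerate expansions nor the standing bound on the radius of $K$ can be omitted.

\begin{example}
Take $\Zee=\Z[\ii]$ and $\iota z=1/z$, and modify the usual square $K$ by using $e^{\ii}$ and $e^{-\ii}$ as the representatives of their classes. These two points form a degenerate cycle. Being transcendental, they are neither parabolic nor loxodromic.
\end{example}

\begin{example}
Take $\Zee=\Z$, $\iota x=-1/x$, and $K=[\epsilon,1+\epsilon)$ for a small $\epsilon>0$. On $(1,1+\epsilon)$ we have $Tx=2-1/x\in(1,x)$. Every point of this interval, whether rational, quadratic, or transcendental, has an infinite orbit and constant digits. Some domains of radius greater than $1$ can nevertheless be handled, see Corollary \ref{cor:bounded}.
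\end{example}

\subsection{The real case}
The central argument is already visible for $\Zee=\Z$ and $\iota x=-1/x$. We outline it here, and give the full proof in \S\ref{sec:remainders}.

Let $x_0$ be a quadratic surd of discriminant $\Delta$, let $x_j\in[-1,1]$ be its remainders, and let $x_j'$ be their conjugates. It suffices to bound $u_j=1/|x_j-x_j'|$, since $\sqrt\Delta\,u_j$ is the leading coefficient of the minimal polynomial of $x_j$. We have
\[
u_{j+1}=|x_j||x_j'|u_j\le |x_j|^2u_j+|x_j|.
\]
For a proper CF, this bounds $u_j$ at once. In general it only says that $u_j$ grows slowly.

Suppose that $u_j$ reaches a very large record value $U$, and look at its final climb from $\theta U$ to $U$, where $\theta<1$ is fixed and close to $1$. During the climb $|x_j|$ must stay close to $1$, so $x_j$ follows an orbit $p_j\in\{\pm1\}$ with the same digits. The ratio $|x_j-x'_j|/(|x_j-p_j||x_j'-p_j|)$ is at most $\sqrt\Delta$, because the minimal polynomial takes a non-zero integer value at $p_j$. Consequently $x_j$ and $x'_j$ are almost equally far from $p_j$. The Möbius map describing the climb has derivative $1$ at the neutral point, so it has almost equal derivatives at the surd and its conjugate. The first of these derivatives is at least $1$. So the map cannot bring the two points closer by the factor $\theta$, a contradiction.

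In higher dimensions, the points of $\Sph$ that stay on $\Sph$ for one step can form positive-dimensional sets, and there may be no ring of integers. We replace $\{\pm1\}$ by a finite set obtained from the Hilbert basis theorem, and the integrality argument by a horoball estimate. To use horoballs we must first prove that $\Mod$ is a lattice.

\begin{remark}
We take two ingredients from \cite{LVLagrange}: the use of horoballs for parabolic points, and the deduction of periodicity from the proper action of $\Mod$ once the two loxodromic fixed points are kept apart. The idea that an orbit near the unit circle must follow a finite set goes back to Dani and Nogueira \cite{DN}, who used it to prove convergence. It was extended in \cite{LVImproper}, again for convergence, under integrality and additional geometric conditions. Lemma \ref{lemma:neutral} is a version of this idea that needs only discreteness.

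Over $\C$, Lagrange's theorem has been studied for general algorithms in \cite{DN,Dani,DS}. Dani and Sahasrabudhe \cite{DS} prove periodicity if the remainders are bounded away from the unit circle or the denominators are monotone in absolute value, and finiteness of the set of remainders if both conditions hold. By Theorem \ref{thm:finite}, neither condition is needed for either conclusion.

Vandehey \cite{Vandehey} showed that periodic points in the Heisenberg group are at most cubic over $\Q(\ii)$, and asked whether all such points occur. We answer this in Example \ref{ex:heisenberg}. The use of units in \S\ref{sec:loxodromic} follows the known correspondence between Salem numbers and closed geodesics, see \cite{ERT}.
\end{remark}

\subsection{Organization}
Section \ref{sec:geometry} sets up the geometry. Theorems \ref{thm:main} and \ref{thm:converse} are proved in \S\ref{sec:proof}, and Theorem \ref{thm:euclidean} in \S\ref{sec:loxodromic}. In \S\ref{sec:nondiscrete} we show that neither half of (EL) implies discreteness by itself.

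\section{Geometry of Iwasawa CFs}\label{sec:geometry}

We use the framework of \cite{LVErgodic,LVLagrange}. Let $k$ be $\R$, $\C$, or the quaternions, and let $\X=k^n\times\Im k$, with product
\[
(z,t)*(z',t')=(z+z',\,t+t'+2\Im(\overline z\cdot z')).
\]
The associated hyperbolic space is $\Hyp=\X\times\R_+$, with boundary $\hat\X=\X\cup\{\infty\}$. For $w=(z,t,h)$ with $h\ge0$, and $y\in\X$, set
\[
\height(w)=h,\qquad |w|=\big((\|z\|^2+h)^2+\|t\|^2\big)^{1/4},\qquad d(w,y)=|y^{-1}*w|.
\]
On $\X$, the function $d$ is a metric whose fourth power is a polynomial. We write $B$ and $\Sph$ for its closed unit ball and unit sphere about $0$.

The elements of $G=\Isom(\Hyp)$ that fix $\infty$ are the \emph{similarities}. Each is composed of a left translation, a dilation $\delta_r(z,t,h)=(rz,r^2t,r^2h)$, and a rotation, which is $\R$-linear on $\X$ and preserves $d$ and $\height$. Those with $r=1$ form $\Isom(\X)$. An \emph{inversion} $\iota\in G$ is the Kor\'anyi inversion followed by a rotation. It exchanges $0$ and $\infty$, and satisfies
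\begin{equation}\label{eq:inversion}
|\iota w|=\frac1{|w|},\qquad d(\iota w,\iota y)=\frac{d(w,y)}{|w||y|},\qquad \height(\iota w)=\frac{\height(w)}{|w|^4}.
\end{equation}

Every $g\in G$ is a similarity or has the form $f_1\iota f_2$ for similarities $f_1,f_2$. So the metric derivative $|g'(x)|=\lim_{y\to x}d(gx,gy)/d(x,y)$ is either a constant or a constant multiple of $d(x,g^{-1}\infty)^{-2}$. We regard it as a continuous function $\X\to(0,\infty]$. It obeys the chain rule, and $|\iota'(x)|=|x|^{-2}$. From \eqref{eq:inversion} we obtain, for $w\in\Hyp$ and $x,y\in\X$ with $gx,gy\ne\infty$,
\begin{align}
d(gx,gy)^2&=|g'(x)|\,|g'(y)|\,d(x,y)^2,\label{eq:mvt}\\
\frac{d(gw,gx)^4}{\height(gw)}&=|g'(x)|^2\,\frac{d(w,x)^4}{\height(w)}.\label{eq:horo}
\end{align}
Also, $\height(gw)/\height(w)\to|g'(x)|^2$ as $w\to x$, even when $gx=\infty$.

The open horoballs based at $\infty$ are the sets $\{\height>h\}$. Those based at $x\in\X$ are the sets
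\[
H(x,r)=\{w\in\Hyp: d(w,x)^4<r^2\height(w)\}.
\]
The top of $H(x,r)$ is the point $(x,r^2)$. We have $\iota\{\height>1\}=H(0,1)$, and \eqref{eq:horo} says that $gH(x,r)=H(gx,|g'(x)|r)$. For $y\in\hat\X\setminus\{x\}$, let $\pi(x,y,r)$ be the point where the geodesic from $y$ to $x$ enters $H(x,r)$. It depends continuously on its arguments, and
\begin{equation}\label{eq:pi}
g\,\pi(x,y,r)=\pi(gx,gy,|g'(x)|r).
\end{equation}

An element fixing $x\in\X$ is loxodromic exactly when $|g'(x)|\neq1$, and a similarity is loxodromic exactly when $r\ne1$. In a discrete group, every element of infinite order is parabolic or loxodromic. Discrete groups act properly on $\Hyp$, which we use in the following form.

\begin{lemma}\label{lemma:compact}
Let $\Gamma\subset G$ be discrete, let $x\ne y$ be points of $\X$, and let $C>1$. Only finitely many $g\in\Gamma$ satisfy $|gx|\le C$, $C^{-1}\le|g'(x)|\le C$, and $d(gx,gy)\ge C^{-1}$.
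\end{lemma}

\begin{proof}
By \eqref{eq:pi}, all such $g$ send $\pi(x,y,1)$ into one compact subset of $\Hyp$.
\end{proof}

We also use the standard structure of cusps \cite{GR,Bowditch}, cf.~\cite[\S3]{LVLagrange}: \emph{if $p\in\hat\X$ is a parabolic point of a lattice $\Gamma\subset G$, then there is a horoball $H$ based at $p$ such that $gH=H$ for $g\in\Stab_\Gamma(p)$, and $gH\cap H=\emptyset$ for all other $g\in\Gamma$.}

\begin{lemma}\label{lemma:cusps}
Let $\Gamma\subset G$ be a lattice for which $\infty$ is parabolic, and let $p$ be a parabolic point.
\begin{enumerate}
\item The point $p$ is not loxodromic.
\item For every compact $D\subset\Hyp$, some horoball based at $p$ misses $\Gamma D$.
\item If $p\in\X$ and $Q\subset\X$ is compact, then only finitely many points of $Q$ have the form $gp$ with $g\in\Gamma$ and $|g'(p)|\ge1$.
\item If $p\in\X$ and $x,x'$ are the fixed points of a loxodromic element of $\Gamma$, then there is a constant $C$ such that
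\[
d(gx,gx')\le C\,d(gx,p)\,d(gx',p)\qquad\text{for all }g\in\Gamma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A loxodromic element preserves no horoball.

(2) A horoball that meets $D$ contains a hyperbolic unit ball within bounded distance of $D$. By comparing volumes, only finitely many of the disjoint horoballs $gH$ meet $D$. Shrink $H$ until none of them does.

(3) Write $H=H(p,r)$. For the points in question, the horoballs $H(gp,r)\subset gH$ are disjoint. Horoballs of equal size with nearby base points overlap, so there are finitely many.

(4) Let $f(y)=\iota(p^{-1}*y)$, so that $fp=\infty$ and $d(fy,fy')=d(y,y')/(d(y,p)d(y',p))$. The geodesic joining $x$ and $x'$ has compact image in $\Gamma\backslash\Hyp$. By (2), the geodesics joining $fgx$ and $fgx'$ therefore have uniformly bounded height. On the other hand, a geodesic whose endpoints are at distance $\delta$ reaches height at least $c\delta^2$ for a fixed $c>0$. This follows by translating and dilating the endpoints to $0$ and a point of the compact set $\Sph$.
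\end{proof}

An \emph{Iwasawa CF} is given by an inversion $\iota$, a discrete group $\Zee\subset\Isom(\X)$, and a fundamental domain $K\subset B$ for $\Zee$. We assume no regularity of $K$. All we use is a function $x\mapsto[x]\in\Zee$ with $[x]^{-1}x\in K$. The \emph{digits} $a_j$, the maps $M_j\in\Mod$, and the \emph{remainders} $x_j=M_jx$ of a point $x\in\X$ are defined by
\[
a_0=[x],\quad M_0=a_0^{-1},\qquad a_j=[\iota x_{j-1}],\quad M_j=a_j^{-1}\iota M_{j-1},
\]
stopping if $x_j=0$. The \emph{convergents} are the points $M_j^{-1}(0)$. The expansion is eventually periodic if $x_i=x_j$ for some $i<j$. When $j-i$ is minimal, $M_jM_i^{-1}$ is the period map. The chain rule gives
\begin{equation}\label{eq:derivative}
|(M_jM_i^{-1})'(x_i)|=|x_i|^{-2}\cdots|x_{j-1}|^{-2}\ge1.
\end{equation}

Since $\Zee$ acts properly and cocompactly on the connected space $\X$, both $\Zee$ and $\Mod$ are finitely generated. They are linear groups, so by Selberg's lemma each of their infinite subgroups contains an element of infinite order. In particular, $\Zee$ contains a parabolic element. Hence all points of $\Mod(\infty)$ are parabolic, including all points with finite expansions.

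\section{Proof of the Main Theorem}\label{sec:proof}

In \S\S\ref{sec:neutral}--\ref{sec:conclusion} we fix a discrete Iwasawa CF.

\subsection{Neutral points}\label{sec:neutral}
Let $S\subset\Mod$ be finite and closed under inverses, and let $Q\subset\X$ be compact. For $y\in Q$, form the graph with vertex set
\[
\{g\in\Mod: gy\in Q,\ |g'(y)|=1\},
\]
in which $g$ is joined to $sg$ for $s\in S$ whenever both are vertices. Let $\mathcal N(y)$ be the component of the identity, and set
\[
P(S,Q)=\{y\in Q:\mathcal N(y)\text{ is infinite}\}.
\]
A \emph{simple path} is a sequence of distinct elements $g_0=\id,g_1,g_2,\dots$ with $g_j=s_jg_{j-1}$ and $s_j\in S$. By K\"onig's lemma, $y\in P(S,Q)$ if and only if $\mathcal N(y)$ contains an infinite simple path.

\begin{lemma}\label{lemma:neutral}
The set $P=P(S,Q)$ is finite and consists of parabolic points. For every $\eta>0$ there are $L\ge1$ and $\epsilon>0$ with the following property. If $y\in Q$ and a simple path $g_0,\dots,g_L$ satisfy
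\[
g_jy\in Q\quad\text{and}\quad (1+\epsilon)^{-1}\le|s_j'(g_{j-1}y)|\le1+\epsilon\qquad(1\le j\le L),
\]
then $d(y,p)<\eta$ for some $p\in P$.
\end{lemma}

\begin{proof}
Suppose that $p_1,p_2,\dots$ are distinct points of $P$, and choose an infinite simple path in each $\mathcal N(p_i)$. Since $Q$ is compact and $S$ is finite, we may pass to a subsequence so that $p_i\to p$ and, for each $j$, the $j$th vertex of the path equals a fixed $g_j$ for all large $i$. By continuity, $(g_j)$ is an infinite simple path in $\mathcal N(p)$. The sets
\[
V_m=\{y\in\X:|g_j'(y)|=1\text{ for all }j\le m\}
\]
form a descending chain of real algebraic sets. By the Hilbert basis theorem, the chain stabilizes at some $V_m$. For large $i$ we have $p_i\in V_m$ and $p_i\ne p$. Then $|g_j'(p)|=|g_j'(p_i)|=1$ for \emph{every} $j$, so $d(g_jp,g_jp_i)=d(p,p_i)$ by \eqref{eq:mvt}. As the $g_j$ are distinct, this contradicts Lemma \ref{lemma:compact}. Thus $P$ is finite.

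If $p\in P$ and $g\in\mathcal N(p)$, then $\mathcal N(gp)=\mathcal N(p)g^{-1}$, so $gp\in P$. Hence infinitely many $g\in\mathcal N(p)$ send $p$ to the same point, and the group $\{g\in\Mod:gp=p,\ |g'(p)|=1\}$ is infinite. It contains an element of infinite order, which must be parabolic.

If the last assertion failed for some $\eta$, there would be counterexamples $y_i$ with $L=i$ and $\epsilon=1/i$. Taking limits as in the first paragraph, a subsequence of the $y_i$ would converge to a point of $P$, which is absurd.
\end{proof}

\subsection{The modular group is a lattice}
Set
\[
S_0=\{a^{-1}\iota:a\in\Zee,\ |a(0)|\le3\},\qquad P_0=P(S_0\cup S_0^{-1},B).
\]
The set $S_0$ is finite. By the triangle inequality, it contains every map $a^{-1}\iota$ that sends some point $x$ with $|x|\ge1/2$ into $B$.

\begin{prop}\label{prop:lattice}
The group $\Mod$ is a lattice in $G$.
\end{prop}

\begin{proof}
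Let $Y$ be the set of $y\in B$ such that $|g'(y)|\le1$ for all $g\in\Mod$. We will see that the cusps other than $\infty$ are accounted for by $Y$. Taking $g=\iota$ shows that $Y\subset\Sph$. By the chain rule,
\begin{equation}\label{eq:Y}
y\in Y,\ s\in S_0,\ sy\in B\quad\Longrightarrow\quad |s'(y)|=1\text{ and }sy\in Y.
\end{equation}
Call $x\in\X$ \emph{generic} if $\Mod x$ misses $\Sph\cup\{\infty\}$. Generic points are dense, by Baire's theorem. To a generic $x$ associate the maps $g_0=\id$, $s_j=[\iota g_{j-1}x]^{-1}\iota$, and $g_j=s_jg_{j-1}$. For $j\ge1$ we have $0<|g_jx|<1$. So $|g_j'(x)|$ is strictly increasing for $j\ge1$, and the maps $g_1,g_2,\dots$ are distinct.

\emph{Step 1: $Y$ is finite.} Let $y\in Y$, and take a sequence of generic points $x\to y$. Suppose that $g_j$ is constant along the sequence, with $g_jy\in Y$ and $|g_j'(y)|=1$. Then $|g_jx|\to1$, so eventually $s_{j+1}\in S_0$. Pass to a subsequence on which $s_{j+1}$ is constant. In the limit $g_{j+1}y\in B$, so \eqref{eq:Y} gives $g_{j+1}y\in Y$ and $|g_{j+1}'(y)|=1$. By induction, we find infinitely many elements of $\mathcal N(y)$. Thus $Y\subset P_0$, which is finite.

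\emph{Step 2: for $y\in Y$, the group $\Stab_\Mod(y)$ acts cocompactly on $\hat\X\setminus\{y\}$.} Choose $0<\eta<1/2$ so that, whenever $p\in Y$, $s\in S_0$ and $sp\notin B$, the map $s$ sends the open $\eta$-ball about $p$ outside $B$. Let $x$ be generic. If $g_jy\in Y$ and $d(g_jx,g_jy)<\eta$, then $s_{j+1}\in S_0$ and $g_{j+1}y\in B$, so \eqref{eq:Y} applies again. This cannot go on forever. If it did, we would have $g_jy\in B$ and $|g_j'(y)|=1$ for all $j$, with $d(g_jx,g_jy)$ increasing for $j\ge1$ by \eqref{eq:mvt}, contrary to Lemma \ref{lemma:compact}. So for some $j\ge0$ we have $g_jy\in Y$ and $d(g_jx,g_jy)\ge\eta$.

For each $p\in Y\cap\Mod y$, fix $f_p\in\Mod$ with $f_pp=y$. Taking $p=g_jy$, the element $f_pg_j\in\Stab_\Mod(y)$ moves $x$ into the set
\[
\bigcup_{p\in Y\cap\Mod y} f_p\big(\hat\X\setminus\{x':d(x',p)<\eta\}\big),
\]
which is a compact subset of $\hat\X\setminus\{y\}$ independent of $x$. Since $y\in Y$, every element of $\Stab_\Mod(y)$ has derivative $1$ at $y$. After conjugating $y$ to $\infty$, the stabilizer is thus a group of isometries of $\X$ for which the translates of a compact set cover a dense set. The translates of a slightly larger compact set then cover $\X$.

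\emph{Step 3: every orbit in $\Hyp$ meets the set}
\[
\mathcal F=\{w\in B\times\R_+:\height(gw)\le\height(w)\text{ for all }g\in\Mod\}.
\]
Suppose that $\height(g_iw)\to\infty$ for some $g_i\in\Mod$. Using $\Zee$, we may assume $g_iw\in B\times\R_+$. Each fixed $a\in\Zee$ moves $g_iw$ by a hyperbolic distance tending to $0$. So arbitrarily many elements $g_i^{-1}ag_i$ move $w$ by at most $1$, contradicting discreteness. Hence the height is bounded on $\Mod w$. The orbit meets each compact set $B\times[h_1,h_2]$ in finitely many points, so the supremum is attained in $B\times\R_+$.

\emph{Step 4: finite volume.} We claim that the part of $\mathcal F$ outside $\{\height>1\}$ and the horoballs $H(y,1)$, $y\in Y$, is relatively compact in $\Hyp$. If not, it contains a sequence $w_i$ converging to a point $y\in B$. Since $\height(gw_i)/\height(w_i)\to|g'(y)|^2$, we have $y\in Y$. As $w_i\notin H(y,1)$, Step 2 provides $g_i\in\Stab_\Mod(y)$ such that $g_iw_i$ stays outside a fixed neighborhood of $y$. By \eqref{eq:horo},
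\[
\frac{\height(g_iw_i)}{\height(w_i)}=\frac{d(g_iw_i,y)^4}{d(w_i,y)^4}\longrightarrow\infty,
\]
contradicting $w_i\in\mathcal F$.

So $\Mod\backslash\Hyp$ is covered by the images of a compact set and of finitely many horoballs. Each of these horoballs is preserved by a subgroup acting cocompactly on its boundary horosphere. Their images have finite volume, because $D\times[1,\infty)$ has finite volume for compact $D\subset\X$.
\end{proof}

\subsection{Finitely many remainders}\label{sec:remainders}
It costs nothing to allow some contraction in individual steps. Fix $R\ge1$ and an integer $N\ge1$, and let $Q=\{x\in\X:|x|\le R\}$. A \emph{move} at $y\in Q$ is a map
\[
s=a_\ell^{-1}\iota\cdots a_1^{-1}\iota,\qquad 1\le\ell\le N,\quad a_i\in\Zee,
\]
such that $|s'(y)|\ge1$ and all the points $a_i^{-1}\iota\cdots a_1^{-1}\iota y$, $1\le i\le\ell$, lie in $Q$. It takes $y$ to $sy$. For $R=N=1$, a move is any step $y\mapsto a^{-1}\iota y$ that starts and ends in $B$.

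\begin{thm}\label{thm:finite}
Only finitely many points can be reached from a given parabolic or loxodromic point $x\in Q$ by sequences of moves.
\end{thm}

\begin{proof}
For parabolic $x$, this follows from Proposition \ref{prop:lattice} and Lemma \ref{lemma:cusps}(3). So let $f\in\Mod$ be loxodromic, with fixed points $x$ and $x'$. By Lemma \ref{lemma:cusps}(1), the orbits $\Mod x$ and $\Mod x'$ contain no parabolic points. In particular they avoid $0$ and $\infty$.

Every reachable point is the end of a chain of \emph{distinct} points $y_0=x,y_1,\dots,y_\ell$, where $y_{j+1}=s_{j+1}y_j$ and $s_{j+1}$ is a move at $y_j$. For such a chain, set
\[
g_j=s_j\cdots s_1,\qquad y_j'=g_jx',\qquad u_j=\frac1{d(y_j,y_j')},\qquad \kappa_j=|s_{j+1}'(y_j)|\ge1.
\]
The $g_j$ are distinct. It suffices to bound $u_j$ uniformly over all chains. Indeed, multiplying $g_j$ on the right by a power of $f$ changes neither $y_j$ nor $y_j'$, and brings $|g_j'(x)|$ into a fixed compact subinterval of $(0,\infty)$. Lemma \ref{lemma:compact} then leaves finitely many possibilities for $y_j$.

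\emph{Choice of constants.} By \eqref{eq:inversion} and the triangle inequality,
\begin{equation}\label{eq:onestep}
\frac1{d(\iota y,\iota y')}=\frac{|y||y'|}{d(y,y')}\le\frac{|y|^2}{d(y,y')}+|y|.
\end{equation}
Applying this at most $N$ times gives, with $A=NR^{2N}$,
\begin{equation}\label{eq:slow}
u_{j+1}\le u_j/\kappa_j+A\le u_j+A.
\end{equation}

Let $S$ consist of all maps $s$ that are a move at some $y\in Q$ with $|s'(y)|\le2$, together with their inverses. Each point that is inverted during such a move has norm at least $2^{-1/2}R^{1-N}$. This bounds $|a_i(0)|$, so $S$ is finite. Let $P=P(S,Q)$. Since $S$ and $P$ are finite, continuity provides $\eta>0$ such that, for $s\in S$, $p,q\in P$, and $y\in Q$,
\begin{equation}\label{eq:shadow}
\left.\begin{gathered}d(y,p)<\eta,\quad d(sy,q)<\eta,\\ 1\le|s'(y)|\le1+\eta\end{gathered}\right\}\quad\Longrightarrow\quad sp=q\text{ and }|s'(p)|=1.
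\end{equation}
Take $L$ and $\epsilon\le\min(\eta,1)$ from Lemma \ref{lemma:neutral}, and set $\theta=(1+\epsilon)^{-1/2}<1$. Let $C$ be a constant for which Lemma \ref{lemma:cusps}(4) holds for all $p\in P$. None of these choices depends on the chain.

\emph{A long climb follows $P$.} Suppose that the $u_j$ are not uniformly bounded. After truncation, there are chains for which $U=u_\ell=\max_{j\le\ell}u_j$ is arbitrarily large. Let $m$ be the least index such that $u_j\ge\theta U$ for all $m\le j\le\ell$. For large $U$, inequality \eqref{eq:slow} gives $m\ge L$, as well as
\begin{equation}\label{eq:climb}
u_m\le\theta U+A,\qquad\text{and}\qquad u_j\ge\theta U-LA\quad(m-L\le j\le\ell).
\end{equation}
Using \eqref{eq:slow} again, for large $U$ and $m-L\le j<\ell$ we have
\[
1\le\kappa_j\le\frac{u_j}{u_{j+1}-A}\le\frac{U}{\theta U-(L+1)A}\le1+\epsilon.
\]
In particular, $s_{j+1}\in S$ for these $j$. For each $m\le j\le\ell$, we can therefore apply Lemma \ref{lemma:neutral} to $y_j$ and the simple path obtained by following the chain backwards for $L$ steps. It gives $p_j\in P$ with $d(y_j,p_j)<\eta$. By \eqref{eq:shadow}, the map $g=g_\ell g_m^{-1}$ satisfies
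\[
gp_m=p_\ell,\qquad |g'(p_m)|=1.
\]

\emph{No climb is possible while following $P$.} For $j=m,\ell$, put
\[
\alpha_j=d(y_j,p_j),\qquad \beta_j=d(y_j',p_j),\qquad \rho_j=\beta_j/\alpha_j.
\]
The distances are positive because $p_j$ is parabolic. The triangle inequality and Lemma \ref{lemma:cusps}(4) give $|\alpha_j-\beta_j|\le1/u_j\le C\alpha_j\beta_j$. Hence
\[
\rho_j+\rho_j^{-1}-2=\frac{(\alpha_j-\beta_j)^2}{\alpha_j\beta_j}\le\frac C{u_j}\le\frac C{\theta U},
\]
so $\rho_m$ and $\rho_\ell$ tend to $1$ as $U\to\infty$. Applying \eqref{eq:mvt} to each pair among $y_m,y_m',p_m$, we find
\[
\frac{\alpha_\ell^2}{\alpha_m^2}=|g'(y_m)|,\qquad\frac{\beta_\ell^2}{\beta_m^2}=|g'(y_m')|,\qquad\frac{u_m^2}{u_\ell^2}=|g'(y_m)||g'(y_m')|.
\]
Since $|g'(y_m)|\ge1$, these identities and \eqref{eq:climb} yield
\[
\theta+\frac AU\ge\frac{u_m}{u_\ell}=|g'(y_m)|\,\frac{\rho_\ell}{\rho_m}\ge\frac{\rho_\ell}{\rho_m}.
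\]
Letting $U\to\infty$ gives $\theta\ge1$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lattice}, $\Mod$ is a lattice. By Theorem \ref{thm:finite} with $R=N=1$, a parabolic or loxodromic point has finitely many remainders, so its expansion is finite or eventually periodic.

Conversely, a point with a finite expansion is parabolic. If the expansion of $x$ ends in a cycle not contained in $\Sph$, then the period map has derivative greater than $1$ at its fixed point, by \eqref{eq:derivative}. So $x$ is loxodromic. If it ends in a non-degenerate cycle contained in $\Sph$, then the period map has infinite order and derivative $1$, so $x$ is parabolic. No point is both parabolic and loxodromic, so (1) and (2) follow.

Finally, let $y$ lie on a non-degenerate cycle in $\Sph$. The steps of the cycle belong to $S_0$, so $\mathcal N(y)$ contains all positive powers of the period map. Thus $y$ lies in the finite set $P_0$.
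\end{proof}

The next lemma justifies our terminology. Its first part shows that periodicity can equally be defined in terms of digits.

\begin{lemma}\label{lemma:convergence}
Suppose that $x$ has an infinite expansion.
\begin{enumerate}
\item Its digits are eventually periodic if and only if its remainders are.
\item Its convergents tend to $x$ if and only if the expansion is not degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Periodic remainders clearly give periodic digits. Suppose that $a_{j+\ell}=a_j$ for all $j>i$. Put $g=M_{i+\ell}M_i^{-1}$ and $y=x_i$, so that $g^my=x_{i+m\ell}$ for $m\ge0$. If $g$ has finite order, we are done. Otherwise $g$ is parabolic or loxodromic, so the sequence $g^my$ converges, necessarily in $B$. By \eqref{eq:mvt} and \eqref{eq:derivative}, $d(g^my,g^{m+1}y)\ge d(y,gy)$. Hence $gy=y$.

(2) The convergents are the points $c_j=M_{j-1}^{-1}(0)=M_j^{-1}(\infty)$, and none of them equals $x$. For a degenerate expansion they take finitely many values, so they do not tend to $x$. Conversely, suppose that infinitely many $c_j$ lie outside a neighborhood of $x$. For these $j$, the points $\pi(x,c_j,1)$ lie in a compact set $D\subset\Hyp$, and
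\[
M_j\pi(x,c_j,1)=(x_j,|M_j'(x)|^2).
\]
The heights on the right are at least $1$, and are bounded above by Lemma \ref{lemma:cusps}(2). So these $M_j$ take finitely many values, and $M_i=M_j$ for some $i<j$. Then $x_i=x_j$, and a positive power of the period map is the identity.
\end{proof}

Taking $R,N>1$ in Theorem \ref{thm:finite} gives a result for domains that leave the unit ball.

\begin{cor}\label{cor:bounded}
In a discrete Iwasawa CF, replace $K$ by any bounded fundamental domain for $\Zee$. Suppose there is an $N$ such that each point $y$ of the new domain with an infinite expansion satisfies $|y||Ty|\cdots|T^{\ell-1}y|\le1$ for some $1\le\ell\le N$. Then every parabolic or loxodromic point still has a finite or eventually-periodic expansion.
\end{cor}

\begin{proof}
An infinite expansion splits into consecutive moves. By Theorem \ref{thm:finite}, their endpoints repeat.
\end{proof}

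\begin{example}
The corollary covers the CFs of Schmidt and Sheingorn \cite{SS}, where $\iota x=-1/x$, $\Zee=\lambda\Z$, and $K=(0,\lambda]$, with $\lambda=2\cos\alpha$ and $\alpha=\pi/q$ for an integer $q\ge3$. Write $y\in K$ as $\sin(\phi+\alpha)/\sin\phi$ with $\alpha\le\phi<\pi-\alpha$. Then $T$ acts by $\phi\mapsto\phi+\alpha$ as long as the angle stays in this range. For the least $\ell$ with $\phi+\ell\alpha\ge\pi-\alpha$, we have $\ell\le q-2$ and $y\cdots T^{\ell-1}y=\sin(\phi+\ell\alpha)/\sin\phi\le1$.
\end{example}

\subsection{Necessity of discreteness}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that the CF is discrete and that every cycle in $\Sph$ consists of loxodromic points. Then all eventually-periodic points are loxodromic, and all points with finite expansions are parabolic. The two classes are disjoint, so the first assertion of Theorem \ref{thm:main} gives (EL).

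Now assume (EL). The condition on cycles is immediate, and it remains to prove discreteness. The point $0=\iota\infty$ is parabolic, so its expansion is finite, and so it is not loxodromic. Hence $\infty$ is not loxodromic either. It follows that $\Stab_\Mod(\infty)\subset\Isom(\X)$ preserves the horoball $H=\{\height>1\}$.

Let $g\in\Mod$ with $p=g\infty\ne\infty$, and write $gH=H(p,r)$. Since $p$ is parabolic, its expansion is finite. So there is $M\in\Mod$ with $Mp=0$ and $|M'(p)|\ge1$. As $\iota^{-1}Mg$ fixes $\infty$, we have $MgH=\iota H=H(0,1)$. Therefore $r=|M'(p)|^{-1}\le1$, and $gH\cap H=\emptyset$.

Consequently, for each fixed $a\in\Zee$, every $g\in\Mod$ close enough to the identity fixes the base points of both $H$ and $a\iota H$, since it cannot move these horoballs off themselves. The base points are $\infty$ and $a(0)$. Taking $a=\id$ shows that such a $g$ is a rotation, and hence $\R$-linear on $\X$. The set $\Zee(0)$ spans $\X$ over $\R$, because $\delta_r$ is linear and $\delta_r\Zee(0)$ is $r$-dense for every $r>0$. Using finitely many $a$ for which the points $a(0)$ span $\X$, we conclude that $g=\id$.
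\end{proof}

\section{Loxodromic fixed points}\label{sec:loxodromic}

We now translate Theorem \ref{thm:main} into arithmetic, for $k=\R$ and $k=\C$. Give $k\times k^n\times k$ the Hermitian form of signature $(n+1,1)$
\[
\langle v,w\rangle=2\,\overline{v_1}\cdot w_1-\overline{v_0}w_2-\overline{v_2}w_0.
\]
The space $\hat\X$ is identified with the set of null lines by sending $x=(z,t)$ to the line through $v(x)=(1,z,\|z\|^2+t)$, and unitary maps act as isometries of $\Hyp$. A unitary map is loxodromic exactly when it has an eigenvalue $\lambda$ with $|\lambda|\ne1$. In that case $\lambda$ and $\overline\lambda^{-1}$ are simple eigenvalues, their eigenlines are the two fixed points, and all other eigenvalues have modulus $1$.

\subsection{A criterion by Galois conjugates}
Let $E=\Q$ if $k=\R$, and let $E$ be an imaginary quadratic field if $k=\C$. Let $\Lambda\subset k^{n+2}$ be a lattice, stable under the ring of integers $\mathcal O_E$, on which the form takes values in $E$. Let $\Gamma_\Lambda\subset G$ be the discrete group induced by the unitary maps preserving $\Lambda$. We call a CF \emph{integral over $\Lambda$} if a finite-index subgroup of $\Mod$ lies in $\Gamma_\Lambda$. Such a CF is discrete. By Proposition \ref{prop:lattice}, that subgroup has finite index in $\Gamma_\Lambda$ as well, so $\Mod$ and $\Gamma_\Lambda$ have the same parabolic and loxodromic points.

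From now on we use coordinates in an $E$-basis of $E\Lambda$. The form becomes $\langle v,w\rangle=\overline v^{\,T}Jw$ for a matrix $J$ over $E$, and we use this formula for all $v,w\in\C^{n+2}$. Given $x\in\X$, let $v$ be a multiple of $v(x)$ with one coordinate equal to $1$. Let $F\subset\C$ be the field generated over $E$ by the coordinates of $v$.

\begin{thm}\label{thm:arithmetic}
For a CF that is integral over $\Lambda$:
\begin{enumerate}
\item $x$ is parabolic if and only if $F=E$;
\item $x$ is loxodromic if and only if $[F:E]<\infty$ and $\langle v,\sigma v\rangle\ne0$ for exactly one $E$-embedding $\sigma\colon F\to\C$. In this case $[F:E]\le n+2$.
\end{enumerate}
\end{thm}

\begin{proof}
We use a standard fact: if a unitary matrix $g$ over $E$ has algebraic units as its eigenvalues, then a power of $g$ preserves $\Lambda$. Indeed, by Cayley--Hamilton, $\Lambda'=\sum_{j\in\Z}g^j\Lambda$ is a finitely generated $g$-invariant group containing $\Lambda$ with finite index, and $g$ permutes the finitely many subgroups of $\Lambda'$ of that index.

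(1) If $F=E$, choose $w\in E^{n+2}$ orthogonal to $v$ and not proportional to it. The map $X(u)=\langle v,u\rangle w-\langle w,u\rangle v$ is non-zero, nilpotent, and skew-Hermitian, and it kills $v$. So $\exp X$ is a parabolic element over $E$ fixing $x$, and one of its powers preserves $\Lambda$.

Conversely, let a parabolic $g$ preserve $\Lambda$ and fix $x$. By Kronecker's theorem its eigenvalues are roots of unity, so after taking a power we have $gv=v$. The space $\ker(g-1)$ is defined over $E$. It contains no negative vector, since $g$ fixes no point of $\Hyp$. So the null vector $v$ lies in its radical. The radical is totally isotropic, hence a line, and it is defined over $E$. Thus $F=E$.

(2) Let a loxodromic $g$ preserve $\Lambda$, with $gv=\lambda v$. Then $\lambda\in F$, and $F=E(\lambda)$ because $\lambda$ is a simple eigenvalue. The conjugates of $\lambda$ over $E$ are eigenvalues of $g$. Their product is a unit of $E$, so it has modulus $1$, and so $\overline\lambda^{-1}$ is one of them. Since $g(\sigma v)=\sigma(\lambda)\sigma v$, we have $\langle v,\sigma v\rangle=0$ unless $\sigma(\lambda)=\overline\lambda^{-1}$. For that one embedding, $\sigma v$ spans the other fixed null line, and $\langle v,\sigma v\rangle\ne0$.

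Conversely, let $\rho$ be the unique embedding with $\langle v,\rho v\rangle\ne0$. Write $c$ for complex conjugation, and $\gamma^c=c\gamma c$ for $\gamma\in\Gal(\overline\Q/E)$. For algebraic vectors $u,w$,
\begin{equation}\label{eq:galois}
\gamma\langle u,w\rangle=\langle\gamma^cu,\gamma w\rangle.
\end{equation}
Each $E$-embedding $\sigma$ of $F$ is the restriction of some $\gamma^c$. By \eqref{eq:galois}, there is exactly one embedding $\sigma^*$ with $\langle\sigma v,\sigma^*v\rangle\ne0$, namely $\sigma^*=\gamma\rho$. By Hermitian symmetry, $\sigma^{**}=\sigma$. The Gram matrix of the vectors $\sigma v$ thus has one non-zero entry in each row and column. So these vectors are linearly independent and span a non-degenerate subspace $W$, which is defined over $E$. In particular, $[F:E]\le n+2$.

Set $\tau=c\rho$, so that $\sigma^*=c\gamma^c\tau$. Taking $\sigma=\id$ shows that $\gamma^c\tau=\tau$ whenever $\gamma^c$ fixes $F$. Hence $\tau$ is an automorphism of $F$, and $\sigma^*=c\sigma\tau$ for all $\sigma$. It follows that $\tau^2=\rho^*=\id$.

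We have $\rho\ne\id$ because $v$ is null. Also $\rho\ne c|_F$: for $k=\C$ this holds because $\rho$ fixes $E$, and for $k=\R$ because $c|_F=\id$. So $\id$ and $\rho$ define different archimedean places of $F$. By Dirichlet's unit theorem, there is a unit $\varepsilon\in F$ with $|\varepsilon|\ne|\rho(\varepsilon)|$. The unit $\lambda=\varepsilon/\tau(\varepsilon)$ then satisfies $|\lambda|\ne1$ and
\[
\sigma(\lambda)\,\overline{\sigma^*(\lambda)}=\sigma(\lambda\,\tau(\lambda))=1\qquad\text{for all }\sigma.
\]
Define $g$ by $g(\sigma v)=\sigma(\lambda)\sigma v$ on $W$ and by $g=\id$ on $W^\perp$. By the last identity, $g$ is unitary. It commutes with $\Gal(\overline\Q/E)$, so its entries lie in $E$. It is loxodromic and fixes $x$, and its eigenvalues are units. So one of its powers preserves $\Lambda$.
\end{proof}

\subsection{Loxodromic fixed points in $\R^n$}

\begin{proof}[Proof of Theorem \ref{thm:euclidean}]
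Take $\Lambda=\Z\times\Zee\times\Z$. Translation by $a\in\Zee$ and the inversion are induced by
\begin{align*}
(v_0,v_1,v_2)&\mapsto(v_0,\ v_1+v_0a,\ v_2+2a\cdot v_1+\|a\|^2v_0),\\
(v_0,v_1,v_2)&\mapsto(v_2,\ Ov_1,\ v_0).
\end{align*}
Both maps preserve $\Lambda$, because $2a\cdot b\in\Z$ for $a,b\in\Zee$. So the CF is integral over $\Lambda$. For $v=(1,x,q(x))$ we have $\langle v,\sigma v\rangle=-q(x-\sigma x)$. This is non-zero for every real embedding $\sigma\ne\id$. The non-real embeddings come in complex conjugate pairs, which give conjugate values. So if exactly one value is non-zero, it comes from a real embedding. Theorem \ref{thm:arithmetic} now gives the result.
\end{proof}

For $n=1$ there can be no non-real embeddings, and we recover the quadratic surds. In higher dimensions, periodicity depends on more than the field $F$.

\begin{example}
Take $\Zee=\Z^3$, $\iota x=x/\|x\|^2$, and $K=[-\frac12,\frac12)^3$. Let $\xi=2^{1/4}$. The non-real embeddings of $\Q(\xi)$ are $\sigma(\xi)=\ii\xi$ and its conjugate. For $x=(\xi^3-\xi,\xi,\xi^2)$,
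\[
q(x-\sigma x)=(2\ii\xi^2-8)-2\ii\xi^2+8=0,
\]
so $x$ has an eventually-periodic expansion. For $x=(\xi,\xi^2,\xi^3)$ we get $q(x-\sigma x)=8+2\ii\xi^2$, so the expansion is infinite and not eventually periodic.
\end{example}

\subsection{Loxodromic fixed points in the Heisenberg group}

\begin{example}\label{ex:heisenberg}
Take $k=\C$, $n=1$, $\Zee=\Z[\ii]\times\ii\Z$, and the Kor\'anyi inversion. Translation by $(a,b)\in\Zee$ and the inversion are induced by
\begin{align*}
(v_0,v_1,v_2)&\mapsto(v_0,\ v_1+av_0,\ v_2+2\overline av_1+(|a|^2+b)v_0),\\
(v_0,v_1,v_2)&\mapsto(v_2,\ -v_1,\ v_0),
\end{align*}
so the CF is integral over $\Z[\ii]^3$. For $x=(z,t)$, the field $F$ is generated over $E=\Q(\ii)$ by $z$ and $|z|^2+t$.

Vandehey \cite{Vandehey} asked whether every point with $[F:E]\le3$ is fixed by an integral unitary matrix of infinite order. For $F=E$ it is, by Theorem \ref{thm:arithmetic}(1). Every point with $[F:E]=2$ is loxodromic: otherwise $v$ would be orthogonal to both of its conjugates, and by \eqref{eq:galois} these would span a totally isotropic plane. A point with $[F:E]=3$ is loxodromic if and only if $v$ is orthogonal to exactly one of its two other conjugates. This fails for $x=(\xi,0)$ with $\xi=2^{1/3}$, where $\langle v,\sigma v\rangle=-(\xi-\sigma\xi)^2$. So the answer is negative.
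\end{example}

\section{A note on non-discrete CFs}\label{sec:nondiscrete}

The proof of Theorem \ref{thm:converse} used both halves of (EL). This cannot be avoided, even for proper CFs. Let $\X=\R$, $\Zee=\frac12\Z$, and $\iota x=-1/x$. With $a(x)=x-2$ and $b(x)=x-\frac12$, we have $\iota b\iota a\iota b(x)=4x$, an instance of a matrix identity in \cite[\S4]{LVLagrange}. So $\Mod$ contains arbitrarily short translations and is not discrete.

\begin{prop}
For these $\X$, $\Zee$, and $\iota$, there are fundamental domains $K_1,K_2\subset[-\frac12,\frac12]$ such that:
\begin{enumerate}
\item for $K_1$, a point has a finite expansion if and only if it is parabolic;
\item for $K_2$, a point has an eventually-periodic expansion if and only if it is loxodromic.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Mod\subset PSL(2,\Q)$, parabolic points are rational, and loxodromic points are rational or quadratic.

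(1) Let $K_1=[-\frac14,\frac14)$. If $x=p/q\in K_1$ is non-zero, then $Tx=p'/(2p)$ with $p'\in\Z$ and $|p'|\le|p|/2$. So every rational has a finite expansion. Points with finite expansions are always parabolic.

(2) Obtain $K_2$ from $K_1$ as follows. Replace $0$ by $\frac12$. Replace each quadratic surd $x$ by whichever of the two points of $(x+\frac12\Z)\cap(-\frac12,\frac12)$ has the smaller discriminant, keeping $x$ in case of a tie. By \eqref{eq:derivative}, every eventually-periodic point is loxodromic. By (1), every rational orbit now ends at the fixed point $\frac12$.

The discriminant of a surd is invariant under $\iota$ and under integer translations, so it does not increase along a $T$-orbit in $K_2$. If $x_j'$ is the conjugate of the remainder $x_j$, then by \eqref{eq:onestep} the numbers $u_j=1/|x_j-x_j'|$ satisfy $u_{j+1}\le u_j/4+1/2$, so they are bounded. The minimal polynomials of the $x_j$ thus have bounded discriminants and bounded leading coefficients, and each has a root in $[-\frac12,\frac12]$. There are only finitely many such polynomials, so the expansion is eventually periodic.
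\end{proof}

The domain $K_2$ differs from an interval by a countable set. We do not know whether the second half of (EL) by itself forces discreteness when $K$ is required to be a Dirichlet domain.

\end{document}
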